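\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Replica symmetry breaking on a general ultrametric space:\\
the full Sherrington--Kirkpatrick model\\ and the $k^{-4}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The replica ansatz on general ultrametric spaces is studied for the
untruncated Sherrington--Kirkpatrick model in the whole spin glass
phase. Its optimal solutions are proved to converge to the Parisi
function as the tree is refined. The smallest error in the free
energy for trees of mean depth $k$ is proved to be
$(\kappa+o(1))k^{-4}$, and the constant $\kappa$ and the optimal
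distribution of levels are computed.
\end{abstract}

\section{Introduction}

This paper takes up the replica symmetry breaking (RSB) ansatz of
Khrennikov and Kozyrev \cite{RSBI,RSBII,RSBIII} and analyzes it for
the full Sherrington--Kirkpatrick (SK) model, at every inverse
temperature $\beta<\infty$ and field $h\ge0$ in the spin glass phase.

In this ansatz an element of the replica matrix is determined by a
function $T(L)$ of the smallest ball $L$ which contains the two
replicas. The tree of balls need not be homogeneous. In \cite{RSBII}
the free energy is truncated to
$a_2{\rm tr}\,Q^2+a_3{\rm tr}\,Q^3+a_4\sum Q_{ab}^4$, and the $n\to0$
limit is a formal rule which attaches a number
$x(L)=\rho(\mu(L))\in[0,1]$ to each ball. When the increments along
the tree are treated as infinitesimal, this leads to the particular
solution
\begin{equation}\label{KK}
T(L)=\min\left[\frac{a_3}{4a_4}\,x(L),\ {\rm const}\right].
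\end{equation}
The derivation is at the physical level of rigor and applies near the
critical point. For a general measure on the space, only the constant
solution was found \cite{RSBIII}.

Much more is now known about the homogeneous ansatz of Parisi
\cite{MPV}. The limit $P$ of $N^{-1}\E\log Z_N$ is the minimum of the
Parisi functional \cite{Gue,Tal}, and general overlap structures give
upper bounds for it \cite{ASS}. The minimizing measure is unique
\cite{AC}. In the spin glass phase its support is an interval
$[q_-,q_+]$. This was proved by Zhou \cite{Zhou} near the critical
point, and by Lopatto \cite{Lop0,Loph} in general. We write $\alpha(t)$
for the distribution function of this measure and $q(x)$ for its
inverse, the Parisi function.

These results do not say how well a tree of finite depth $k$
approximates the solution. For homogeneous trees an error of order
$k^{-4}$ was found by expansion near the critical point \cite{JK} and
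numerically at zero temperature \cite{SO}. This law is an input to the
theory of finite size corrections of \cite{ABMM}. The closest rigorous
result known to us concerns a single plateau: at $h=0$, forcing a mass
$s$ at zero overlap costs an amount of order $s^5$ \cite{AL}; see also
\cite{Pei}.

We construct the $n\to0$ limit $\cF(T)$ of the untruncated replica
functional on an arbitrary finite tree with an arbitrary measure. Our
first main result (Theorem \ref{main1}) is that on every tree of mesh
$\lambda$
$$
0\le\min_T\cF(T)-P\le A\lambda^4,
$$
and that \emph{every} minimizer lies within mean distance $A\lambda$ of
$$
T(L)=q(x(L)).
$$
The constant $A$ depends only on $\beta$ and $h$. This replaces
(\ref{KK}) by a statement of existence, asymptotic uniqueness and
stability, valid in the whole phase and for the general measures of
\cite{RSBIII}.

Our second main result (Theorem \ref{main2}) gives the exact
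asymptotics. Let $\cF_k$ be the infimum of $\cF$ over all trees of
mean depth at most $k$. Then
\begin{equation}\label{kappa}
\lim_{k\to\infty}k^4(\cF_k-P)=\kappa,\qquad
\kappa=\frac{\beta^6}{1440}
\left(\int_{q_-}^{q_+}\left[\alpha'(t)^2c(t)\right]^{1/5}dt\right)^5,
\end{equation}
where $c(t)$ is the third moment of the local susceptibility at
overlap $t$. The usual Parisi scheme with $k$ levels has the same
limit, so inhomogeneous trees gain nothing at leading order. On
asymptotically optimal trees the values of $T$ along a typical branch
have limiting density proportional to $(\alpha'^2c)^{1/5}$. To our
knowledge, the proof of the exponent, the formula for $\kappa$ and the
density of levels are new even for the Parisi scheme.

The text is arranged in the following way.

Section 2 fixes the notation for trees.

Section 3 constructs the $n\to0$ limit.

Section 4 represents $\cF$ by a control problem on the tree.

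Section 5 proves a stability inequality.

Section 6 bounds the second variation from below and from above.

Section 7 describes the RSB solutions on a given tree.

Section 8 proves (\ref{kappa}).

Section 9 (the Appendix) states the known facts on the Parisi measure
which we use.

\section{Replica trees}

Let $\cS$ be a finite directed tree with at least two vertices, with
maximal vertex $K$ and set of minimal vertices (leaves) $\cS_{\min}$.
Put $\cS^\circ=\cS\setminus\cS_{\min}$. As in \cite{RSBII}, $J+1$ is
the vertex immediately above $J$, and the $J_j$ are the vertices
immediately below $J$. We allow a vertex to have only one $J_j$.

Let $\mu$ be a probability measure which charges every leaf, and let
$\mu(J)$ be the measure of the set of leaves $I\le J$. Put
$w(J)=\mu(J)/\mu(J+1)$, so that $\sum_jw(J_j)=1$. The average over
leaves is written $\langle U\rangle=\sum_I\mu(I)U_I$.

\begin{definition}{\sl
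A replica tree is a triple $(\cS,\mu,x)$, where $x:\cS\to[0,1]$
satisfies
$$
x(K)=0,\qquad x(J)\ge x(J+1),\qquad x=1\ \hbox{ on }\cS_{\min}.
$$
An order parameter is a function $T:\cS\to[0,1]$ with
$T(J)\ge T(J+1)$ and $T=1$ on $\cS_{\min}$. We put $T(K+1)=0$. The
mean depth of the tree is
$$
\sum_{J\in\cS^\circ}\mu(J)=\bigl\langle\#\{J:J>I\}\bigr\rangle .
$$}
\end{definition}

A chain with $k$ nonminimal vertices is the Parisi ansatz with $k$
values of the overlap.

Fix $T$ and a leaf $I$. The intervals $[T(J+1),T(J))$ with
$I\le J\le K$ partition $[0,1)$. For $J$ on this branch define
$$
m_I(t)=x(J)\quad\hbox{for }T(J+1)\le t<T(J),
$$
$$
T_I(x)=T(J+1)\quad\hbox{for }x(J+1)\le x<x(J),\quad J\ne K,
$$
and put $m_I(1)=1$. Then $m_I$ is a distribution function and $T_I$ is
its inverse. Computing the area between two graphs in two ways gives
\begin{equation}\label{area}
\int_0^1|T_I(x)-q(x)|\,dx=\int_0^1|m_I(t)-\alpha(t)|\,dt .
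\end{equation}

A family $(a^I)$ of functions or random processes on $[0,1)$, indexed
by the leaves, is called \emph{adapted to the tree} if $a^I=a^{I'}$ on
$[0,T(J))$ whenever $I,I'\le J$. The family $(m_I)$ is an example.

\section{The $n\to0$ limit}

Let $\phi(y)=\log(2\cosh y)$, and let $z$ be a standard Gaussian
variable.

\begin{definition}{\sl
Put $g_J=\phi$ for $J\in\cS_{\min}$ and $g_J=\sum_jw(J_j)f_{J_j}$ for
$J\in\cS^\circ$, where
\begin{equation}\label{rec}
f_J(y)=\frac1{x(J)}\log\E\exp\left[x(J)\,
g_J\bigl(y+\beta z\sqrt{T(J)-T(J+1)}\bigr)\right].
\end{equation}
For $x(J)=0$ the right side means the expectation of $g_J$. The
replica functional is
\begin{equation}\label{F}
\cF(T)=f_K(h)-\frac{\beta^2}4\sum_{J\in\cS}\mu(J)x(J)
\left(T(J)^2-T(J+1)^2\right).
\end{equation}
An RSB solution on a replica tree is an order parameter which
minimizes $\cF$.}
\end{definition}

The free energy is $-\cF/\beta$, so this is the usual prescription of
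maximizing it \cite{MPV}. RSB solutions exist, since $\cF$ is
continuous on a compact set. They satisfy the RSB equation
$\partial\cF/\partial T(J)=0$ at each vertex where no constraint on
$T(J)$ is active. For a chain, (\ref{F}) is the Parisi functional
$\cP(m_I)$ of the Appendix.

We now show that (\ref{F}) is the continuation from integer $n$.
Choose positive integers $\nu(J)$, $J\ne K$. Build a tree with one
copy of $K$, in which every copy of $J+1$ has $\nu(J)$ copies of $J$
immediately below it. Its leaves are the replicas. A copy of $J$
contains $n(J)$ of them, where $n(I)=1$ on leaves and
$n(J)=\sum_j\nu(J_j)n(J_j)$. Put $n=n(K)$, and put $Q_{ab}=T(J)$ if
$\sup(a,b)$ is a copy of $J$. The replica action of the SK model
\cite{MPV} is
\begin{equation}\label{action}
\frac1n\log\sum_{\sigma\in\{\pm1\}^n}
\exp\Bigl[\frac{\beta^2}2\sum_{a,b}Q_{ab}\sigma_a\sigma_b
+h\sum_a\sigma_a\Bigr]-\frac{\beta^2}{4n}\sum_{a,b}Q_{ab}^2 .
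\end{equation}

\begin{lemma}\label{continuation}{\sl
The action (\ref{action}) equals the expression (\ref{F}) evaluated at
\begin{equation}\label{integer}
x(J)=n(J),\qquad w(J)=\nu(J)n(J)/n(J+1).
\end{equation}
Each Taylor coefficient of (\ref{F}) at $\beta=0$ is a polynomial in
$(w,x)$. It is the only polynomial function on the affine space
$\{\sum_jw(J_j)=1,\ x|_{\cS_{\min}}=1\}$ which agrees with the
corresponding coefficient of (\ref{action}) at all points
(\ref{integer}).}
\end{lemma}

\noindent{\it Proof}\qquad
We have
$$
\sum_{a,b}Q_{ab}\sigma_a\sigma_b=\sum_J\bigl(T(J)-T(J+1)\bigr)
\sum_{{\rm copies}\ J'\ {\rm of}\ J}\Bigl(\sum_{a\le J'}\sigma_a\Bigr)^2 .
$$
Linearize each square by an independent Gaussian variable. By
induction from the leaves, the sum over the spins of a copy of $J$ in
the field $y$ is then $\exp(n(J)f_J(y))$. This gives the first term of
(\ref{F}). The measure $\mu(J)$ is the product of the $w$ along the
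path to $K$, so $J$ has $n\mu(J)/n(J)$ copies. Hence
\begin{equation}\label{rule}
\frac1n\sum_{{\rm copies\ of}\ J}n(J)^r=\mu(J)x(J)^{r-1}.
\end{equation}
The case $r=2$ gives the second term of (\ref{F}).

The right side of (\ref{rec}) has the expansion
$\sum_{r\ge1}x(J)^{r-1}c_r/r!$, where $c_r$ is the $r$-th cumulant of
$g_J(y+\beta z\sqrt{T(J)-T(J+1)})$. Since $c_r=O(\beta^r)$ for
$r\ge2$, induction shows that each Taylor coefficient is a polynomial.

Suppose that a polynomial vanishes at all points (\ref{integer}). As a
rational function of $\nu$ it vanishes at all positive integers, and
therefore at all positive real $\nu$. Every positive $(w,x)$ in the
affine space is obtained from $\nu(J)=w(J)x(J+1)/x(J)$. So the
polynomial is zero, and the lemma is proved.

\bigskip

\noindent{\bf Remark}\qquad
Formula (\ref{rule}) is the rule for monomials postulated in
\cite{RSBII}, where the resulting procedure is noted to be ambiguous.
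Once the proportions $w$ are kept fixed and the sizes $x$ are
continued, Lemma \ref{continuation} leaves no freedom at any order.

\section{The control problem on a tree}

Let $W$ be a Brownian motion. From now on $\E$ is the expectation over
$W$ only. A control is a progressively measurable process $a$ with
$\E\int_0^1a_t^2dt<\infty$. For a distribution function $m$ put
$$
Y_t=h+\beta^2\int_0^tm(s)a_s\,ds+\beta W_t,
$$
$$
H(m,a)=\E\left[\phi(Y_1)-\frac{\beta^2}2\int_0^1m(t)(a_t^2+t)\,dt\right].
$$
For a chain, the next lemma is the representation
$\cP(m)=\max_aH(m,a)$ of \cite{AC,JT}, and we follow the same
verification argument.

\begin{lemma}\label{control}{\sl
One has $\cF(T)=\max\langle H(m_I,a^I)\rangle$, where the maximum is
over the families of controls adapted to the tree. In particular,
\begin{equation}\label{paths}
\cF(T)\le\langle\cP(m_I)\rangle .
\end{equation}}
\end{lemma}

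\noindent{\it Proof}\qquad
For $T(J+1)\le t\le T(J)$, let $\Phi_J(t,y)$ be the right side of
(\ref{rec}) with $t$ in place of $T(J+1)$. It equals $f_J$ and $g_J$
at the two ends of the interval. It solves the Parisi equation
(\ref{PDE}) with the constant coefficient $x(J)$, and by induction its
first two derivatives in $y$ are bounded.

For an adapted family, the process $Y$ on $[0,T(J)]$ is the same for
all leaves below $J$. The It\^o formula gives
$$
\E g_J(Y_{T(J)})-\E f_J(Y_{T(J+1)})=\frac{\beta^2}2\,x(J)\,
\E\int_{T(J+1)}^{T(J)}\left[a_t^2-(a_t-\partial_y\Phi_J(t,Y_t))^2\right]dt .
$$
Multiply by $\mu(J)$ and sum over $J$. Since
$\mu(J)g_J=\sum_j\mu(J_j)f_{J_j}$ on $\cS^\circ$, the left sides add
up to $\langle\E\phi(Y_1)\rangle-f_K(h)$. (This is the tree
Newton--Leibniz formula of \cite{RSBII}.) The term subtracted in
(\ref{F}) equals $\frac{\beta^2}2\langle\int tm_I\,dt\rangle$. Hence
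$\langle H(m_I,a^I)\rangle\le\cF(T)$.

Equality holds for $a_t=\partial_y\Phi_J(t,Y_t)$. This family is
obtained by solving the equation for $Y$ on one interval after
another, starting from $K$, so it is adapted. Finally, the statement
for chains gives $H(m_I,a^I)\le\cP(m_I)$, which implies (\ref{paths}).
The lemma is proved.

\section{Stability of the Parisi function}

In the rest of the paper $(\beta,h)$ is fixed in the spin glass phase.
The letter $A$ denotes positive constants which depend only on $\beta$
and $h$. Let $u$ solve the Parisi equation for $\alpha$, and put
$$
dX_t=\beta^2\alpha(t)u_y(t,X_t)\,dt+\beta\,dW_t,\qquad X_0=h,
$$
$$
M_t=u_y(t,X_t),\qquad C_t=u_{yy}(t,X_t),\qquad R_t=u_{yyy}(t,X_t),
$$
$$
\Gamma(t)=\E M_t^2,\qquad c(t)=\E C_t^3 .
$$
Their properties are listed in the Appendix. To a distribution
function $m$ we attach
$$
\delta=m-\alpha,\qquad D(t)=\int_t^1\delta(s)\,ds,\qquad
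\|D\|_*^2=M_0^2D(0)^2+\int_0^1D^2dt,
$$
$$
\Lambda(m)=\frac{\beta^2}2\int_0^1\delta(t)(\Gamma(t)-t)\,dt .
$$
By (\ref{first}), $\Lambda(m)\ge0$, and $\Lambda(m)=0$ if $m=\alpha$
outside $[q_-,q_+]$. Inside $\langle\cdot\rangle$ these quantities
refer to $m=m_I$.

The following lemma is a quantitative form, on trees, of the convexity
argument of \cite{AC,JT}.

\begin{lemma}\label{stability}{\sl
For every replica tree and every order parameter,
$$
\left\langle\Bigl(\int_0^1|T_I-q|\,dx\Bigr)^4\right\rangle
\le64\left\langle\|D\|_*^2\right\rangle\le A\,(\cF(T)-P).
$$}
\end{lemma}

\noindent{\it Proof}\qquad
Use the control $M$ on all branches. Then $Y_1=X_1+V$, where
\begin{equation}\label{V}
V=\beta^2\int_0^1\delta M\,dt
=\beta^2D(0)M_0+\beta^3\int_0^1DC\,dW .
\end{equation}
We have $|V|\le\beta^2$ and $\phi''(y+v)\ge e^{-2|v|}\phi''(y)$, so
$$
\phi(X_1+V)\ge\phi(X_1)+M_1V+\tfrac12e^{-2\beta^2}C_1V^2 .
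$$
Since $M$ is a martingale, $\E M_1V=\beta^2\int\delta\,\Gamma\,dt$.
Together with $P=H(\alpha,M)$ this gives
$$
H(m,M)-P\ge\Lambda(m)+\tfrac12e^{-2\beta^2}\,\E C_1V^2 .
$$
Now $C_t\le1$, and $\E C_t^2$ is bounded away from zero. By (\ref{V}),
the It\^o isometry and the Burkholder inequality,
\begin{equation}\label{Vmom}
\E V^2\ge A^{-1}\|D\|_*^2,\qquad \E V^4\le A\|D\|_*^4 .
\end{equation}
The H\"older inequality gives
$$
\E V^2\le(\E C_1V^2)^{1/2}(\E V^4)^{1/4}(\E C_1^{-2})^{1/4}.
$$
Here $\E C_1^{-2}=\E\cosh^4X_1$ is finite, because $X$ has bounded
drift. Hence $\E C_1V^2\ge A^{-1}\|D\|_*^2$, and Lemma \ref{control}
gives the second inequality.

The first inequality is of Landau--Kolmogorov type. Extend $m$ and
$\alpha$ by $1$, and $D$ by $0$, to $t>1$. For $r>0$,
$$
\delta(t)=\frac{D(t)-D(t+r)}r+\frac1r\int_0^r(\delta(t)-\delta(t+s))\,ds .
$$
By monotonicity $\int_0^1|m(t+s)-m(t)|\,dt\le s$, and the same holds
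for $\alpha$. Thus $\|\delta\|_1\le2\|D\|_1/r+r$. Optimizing over $r$
gives $\|\delta\|_1^2\le8\|D\|_1\le8\|D\|_*$. In view of (\ref{area}),
the lemma is proved.

\section{The second variation}

For a fine staircase $m$ the function $D$ is small and oscillates
rapidly. The two lemmas of this section identify the cost of such a
perturbation as $\frac{\beta^6}2\int cD^2dt$. The lower bound does not
assume that $D$ is small on every branch. This matters, because a
nearly optimal tree may have rare branches far from $\alpha$.

\begin{lemma}\label{lower}{\sl
There is a linear operator $\cR$ on $L^2[0,1]$, depending only on
$\beta$ and $h$, with $|\cR\zeta(t)|\le A\|\zeta\|_2$ for all $t$, such
that the following holds. If $(\zeta^I)$ is a family of nonrandom
measurable functions adapted to the tree, and
$|\zeta^I|\le\bar\zeta\le1$, then
$$
\cF(T)-P\ge\left\langle\beta^4\int_0^1(c\zeta+\cR\zeta)D\,dt
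-\frac{\beta^2}2\int_0^1c\zeta^2dt\right\rangle
-A\bar\zeta^2\bigl(\bar\zeta+\langle\|D\|_*\rangle\bigr).
$$}
\end{lemma}

\noindent{\it Proof}\qquad
On each branch solve the linear equation
$$
d\xi=\beta^2(\alpha C\xi-\zeta R)\,dt+\beta\zeta C\,dW,\qquad\xi_0=0 .
$$
The processes $C$ and $R$ are bounded, so the Gronwall and Burkholder
inequalities give $\E\xi_t^4\le A\|\zeta\|_2^4$. Define
$\cR\zeta(t)=\E\,C_tR_t\xi_t$. This is linear in $\zeta$ and obeys the
stated bound.

Put $Z=C\xi$. By (\ref{ito}) and the product rule,
\begin{equation}\label{Z}
dZ=\beta(\zeta C^2+R\xi)\,dW,\qquad
\E Z_1\xi_1=\beta^2\int_0^1\left(\alpha\,\E Z^2+c\zeta^2\right)dt .
\end{equation}
We use the controls $a=M+Z$. They are martingales and form an adapted
family. Now $Y_1=X_1+V'$, where
$$
V'=\beta^2\int_0^1(ma-\alpha M)\,dt=V+\beta^2\int_0^1mZ\,dt .
$$
By (\ref{Vmom}), $(\E V'^2)^{1/2}\le A(\|D\|_*+\bar\zeta)$.

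Use the convexity of $\phi$ at the point $X_1+\xi_1$, and then expand
in $\xi_1$. Since $\phi'''$ is bounded,
\begin{align*}
\phi(X_1+V')&\ge\phi(X_1+\xi_1)+\phi'(X_1+\xi_1)(V'-\xi_1)\\
&\ge\phi(X_1)+a_1V'-\tfrac12Z_1\xi_1-A\left(|\xi_1|^3+\xi_1^2|V'|\right).
\end{align*}
The last term has expectation at most
$A\bar\zeta^2(\bar\zeta+\|D\|_*)$. The martingale property gives
$\E a_1V'=\beta^2\int\E\,a(ma-\alpha M)\,dt$. We also have the identity
$$
a(ma-\alpha M)-\tfrac12\alpha Z^2-\tfrac12ma^2+\tfrac12\alpha M^2
=\tfrac12\delta a^2 .
$$
Combining these with (\ref{Z}) and $P=H(\alpha,M)$, we obtain
$$
H(m,a)-P\ge\frac{\beta^2}2\int_0^1\delta\,(\E a^2-t)\,dt
-\frac{\beta^2}2\int_0^1c\zeta^2dt-A\bar\zeta^2(\bar\zeta+\|D\|_*).
$$
Expand $a^2$ and integrate by parts, using $Z_0=0$ and $D(1)=0$. The
first term on the right becomes
$$
\Lambda(m)+\beta^2\int_0^1D\,(\E MZ)'\,dt
+\frac{\beta^2}2\int_0^1D\,(\E Z^2)'\,dt .
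$$
By (\ref{Z}), $(\E MZ)'=\beta^2(c\zeta+\cR\zeta)$ and
$0\le(\E Z^2)'\le A\bar\zeta^2$. It remains to drop $\Lambda(m)\ge0$,
average over the leaves and apply Lemma \ref{control}. The lemma is
proved.

\begin{lemma}\label{upper}{\sl
Let $m$ be a step distribution function, and put $e(t)=\int_t^1D\,ds$.
If $\|D\|_\infty$ is less than a positive constant depending only on
$\beta$ and $h$, then
$$
\cP(m)-P\le\Lambda(m)+\frac{\beta^6}2\int_0^1cD^2dt
+A\left(D(0)^2+\|D\|_\infty\|e\|_\infty+\|D\|_\infty^3\right).
$$}
\end{lemma}

\noindent{\it Proof}\qquad
We construct an approximate solution of the Parisi equation for $m$.
Both $m$ and $\alpha$ are piecewise continuous, so the equations below
hold classically outside a finite set of times. Let
$$
\cL=\partial_t+\frac{\beta^2}2\partial_y^2+\beta^2\alpha u_y\partial_y,
$$
and let $\Pi_{t,s}$ be the transition operators of $X$. The noise is
additive and the drift has bounded derivatives in $y$. Therefore the
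$\Pi_{t,s}$ are uniformly bounded in each norm $C^r(\mathbb R)$. Put
$\varepsilon(t)=\beta^2D(t)$ and
$$
\psi(t,\cdot)=\frac{\beta^2}2\int_t^1
\Pi_{t,s}\left[\varepsilon u_{yy}^2+\varepsilon^2u_{yy}^3\right](s)\,ds,
\qquad
\cL\psi=-\frac{\beta^2}2\left(\varepsilon u_{yy}^2+\varepsilon^2u_{yy}^3\right).
$$
Integration by parts in $s$ gives
$$
\int_t^1D(s)\,\Pi_{t,s}u_{yy}^2\,ds
=e(t)u_{yy}^2+\int_t^1e(s)\,\Pi_{t,s}\cL(u_{yy}^2)\,ds .
$$
The function $\cL(u_{yy}^2)=\beta^2(u_{yyy}^2-2\alpha u_{yy}^3)$ is
bounded together with its derivatives in $y$. Hence
\begin{equation}\label{psi}
|\psi_y|+|\psi_{yy}|\le A\left(\|e\|_\infty+\|D\|_\infty^2\right)
\le A\|D\|_\infty .
\end{equation}

Put $U=u+\psi$. For small $\|D\|_\infty$ we have
$|\varepsilon U_{yy}|\le1/2$, so the equation
$\hat y=y+\varepsilon(t)U_y(t,\hat y)$ has a unique solution $\hat y$.
Define the Hopf--Lax transform
$$
v(t,y)=U(t,\hat y)-\tfrac12\varepsilon(t)U_y(t,\hat y)^2 .
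$$
Its differential is $dv=U_t\,dt+U_y\,dy+\frac12U_y^2\,d\varepsilon$,
where the derivatives of $U$ are taken at $(t,\hat y)$. Since
$\varepsilon'=-\beta^2\delta$,
$$
v_t=U_t-\frac{\beta^2}2\delta\,U_y^2,\qquad v_y=U_y,\qquad
v_{yy}=\frac{U_{yy}}{1-\varepsilon U_{yy}},\qquad v(1,\cdot)=\phi .
$$
The equations for $u$ and $\psi$ now give
$$
v_t+\frac{\beta^2}2\left(v_{yy}+mv_y^2\right)
=\frac{\beta^2}2\left[\alpha\psi_y^2
+\frac{\varepsilon U_{yy}^2}{1-\varepsilon U_{yy}}
-\varepsilon u_{yy}^2-\varepsilon^2u_{yy}^3\right].
$$
By (\ref{psi}) the right side is at most $Ar$, where
$r=\|D\|_\infty\|e\|_\infty+\|D\|_\infty^3$. Apply the It\^o formula
to $v(t,Y_t)$ for an arbitrary control, and use $2av_y-v_y^2\le a^2$.
This yields
$$
\cP(m)\le v(0,h)-\frac{\beta^2}2\int_0^1tm\,dt+Ar .
$$

It remains to compute $v(0,h)$. By (\ref{psi}) and
$\Gamma'=\beta^2\E C^2$,
$$
v(0,h)=u(0,h)+\psi(0,h)+\tfrac12\varepsilon(0)\Gamma(0)+O(D(0)^2+r),
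$$
$$
\psi(0,h)=\frac12\int_0^1\varepsilon\Gamma'\,dt
+\frac{\beta^6}2\int_0^1cD^2dt .
$$
Since $\varepsilon(0)\Gamma(0)+\int\varepsilon\Gamma'\,dt
=\beta^2\int\delta\,\Gamma\,dt$, the lemma follows.

\section{Solutions with broken replica symmetry}

We measure the steps of a replica tree along the graph of the Parisi
function. The \emph{mesh} of the tree is
$$
\lambda=\max_{J\ne K}\bigl[x(J)-x(J+1)+q(x(J))-q(x(J+1))\bigr].
$$
Since $q$ is continuous, $\lambda\to0$ exactly when the increments of
$x$ tend to zero uniformly. This is the regime of \cite{RSBII}.

The value $T(J)$ is shared by all branches through $J$, although their
next steps $x(J_j)-x(J)$ may differ. So one cannot simply average $q$
over each step. The next lemma instead corrects the accumulated error
while descending the tree.

\begin{lemma}\label{trial}{\sl
Every replica tree of mesh $\lambda$ has an order parameter with
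values in $[q_-,q_+]$ on $\cS^\circ$, such that
$\|D\|_\infty\le\lambda^2/4$ on every branch.}
\end{lemma}

\noindent{\it Proof}\qquad
Extend $q$ by the value $q_+$ to $x>1$. The function
$\Psi(x)=\int_0^xq$ is convex. We construct $\Theta_I(x)=\int_0^xT_I$
from $K$ downwards, keeping
\begin{equation}\label{tube}
0\le\Theta_I-\Psi\le\lambda^2/4 .
\end{equation}
Let $J\in\cS^\circ$ and $x_0=x(J)$. The value $\Theta_I(x_0)$ is
already defined, and it is the same for all $I<J$. Define $x^*>x_0$ by
$x^*+q(x^*)=x_0+q(x_0)+\lambda$. Then $x(J_j)\le x^*$ for all $j$. Let
$T(J)$ be the slope of the line through the points
$(x_0,\Theta_I(x_0))$ and $(x^*,\Psi(x^*))$.

At the point $x_0+\theta(x^*-x_0)$, $0\le\theta\le1$, this line exceeds
the chord of $\Psi$ over $[x_0,x^*]$ by an amount between $0$ and
$(1-\theta)\lambda^2/4$. The chord exceeds $\Psi$ by an amount between
$0$ and
$$
\theta(x^*-x_0)(q(x^*)-q(x_0))\le\theta\lambda^2/4 .
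$$
So (\ref{tube}) persists up to every $x(J_j)$.

The slope $T(J)$ is at most the slope of the chord, hence
$T(J)\le q(x^*)\le q_+$. It follows that the line lies below $\Psi$ to
the right of $x^*$. The line for a nonminimal $J_j$ starts on this
line, and it ends on the graph of $\Psi$ at a point not to the left of
$x^*$. Therefore $T(J_j)\ge T(J)$. Also $T(K)\ge q_-$, since $T(K)$ is
a mean value of $q$.

Finally, since $T_I$ is nondecreasing,
$$
1-\int_t^1m_I\,ds=\int_0^1\max(T_I(x),t)\,dx
=\max_{0\le x\le1}\left[tx+\Theta_I(1)-\Theta_I(x)\right].
$$
The same formula holds for $\alpha$, $q$ and $\Psi$. By (\ref{tube})
the two maxima differ by at most $\lambda^2/4$, and the lemma is
proved.

\begin{theorem}\label{main1}{\sl
Let $(\beta,h)$ lie in the spin glass phase. For every replica tree of
mesh $\lambda$,
\begin{equation}\label{energy}
0\le\min_T\cF(T)-P\le A\lambda^4 .
\end{equation}
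Every order parameter $T$ on this tree satisfies
\begin{equation}\label{distance}
\sum_{L\in\cS^\circ}\pi(L)\,\bigl|T(L)-q(x(L))\bigr|
\le\lambda+A\,(\cF(T)-P)^{1/4},
\end{equation}
where the weights $\pi(L)=\sum_j\mu(L_j)(x(L_j)-x(L))$ sum to one. In
particular, for every RSB solution the left side of (\ref{distance})
is at most $A\lambda$.}
\end{theorem}

\noindent{\it Proof}\qquad
The lower bound in (\ref{energy}) is contained in Lemma
\ref{stability}. For the upper bound take $T$ from Lemma \ref{trial}.
On every branch $\Lambda(m_I)=0$ and
$\|e\|_\infty\le\|D\|_\infty\le\lambda^2/4$. For small $\lambda$, Lemma
\ref{upper} gives $\cP(m_I)-P\le A\lambda^4$. For the other $\lambda$
this follows from $\cP(m_I)\le\phi(h)+\beta^2/2$, which is the Jensen
inequality in (\ref{rec}). Now apply (\ref{paths}).

The left side of (\ref{distance}) is at most
$\lambda+\langle\int|T_I-q|\,dx\rangle$, because $q$ varies by at most
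$\lambda$ on each step. Lemma \ref{stability} and the Jensen inequality
complete the proof.

\bigskip

\noindent{\bf Remark}\qquad
For $h=0$ and $\beta$ near $1$, the function $q(x)$ is to leading order
linear and then constant \cite{MPV}, which is the form (\ref{KK}). The
theorem concerns minimizers and near minimizers. It does not classify
the other stationary points of $\cF$, such as the constant solution.

\section{Trees of given depth}

Let $\cF_k$ be the infimum of $\cF(T)$ over all replica trees of mean
depth at most $k$ and all order parameters. Let $P_k$ be the infimum of
$\cP$ over measures with at most $k$ atoms. Then $P\le\cF_k\le P_k$.
Put
$$
\gamma(t)=\left[\alpha'(t)^2c(t)\right]^{1/5},\qquad
G=\int_{q_-}^{q_+}\gamma\,dt>0,\qquad\kappa=\frac{\beta^6G^5}{1440}.
$$

Section 6 reduces the problem to the approximation of $\int_t^1\alpha$
by broken lines in $L^2(c\,dt)$. The power $1/5$ is familiar from
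approximation with free knots \cite{McC}. On an interval
$[\tau,\tau+\ell)$ we use the polynomials
$$
B(t)=\frac{(t-\tau)^2(\tau+\ell-t)^2}{24},\qquad
b(t)=B''(t)=\frac{\ell^2}{12}-\frac{(t-\tau)(\tau+\ell-t)}2 .
$$
Both $B$ and $B'$ vanish at the ends, and $b''=1$. So for $f\in C^2$
the integrals over the interval satisfy
\begin{equation}\label{b}
\int bf=\int Bf'',\qquad\int b=0,\qquad\int b^2=\int B=\frac{\ell^5}{720}.
\end{equation}

\begin{theorem}\label{main2}{\sl
Let $(\beta,h)$ lie in the spin glass phase. Then
$$
\lim_{k\to\infty}k^4(\cF_k-P)=\lim_{k\to\infty}k^4(P_k-P)=\kappa .
$$
Moreover, take any sequence of replica trees of mean depth at most
$k$, with order parameters such that $k^4(\cF(T)-P)\to\kappa$. Then for
every $t_0\in(q_-,q_+)$
\begin{equation}\label{levels}
\left\langle\,\left|\frac{\#\{J>I:\ T(J)\le t_0\}}k
-\frac1G\int_{q_-}^{t_0}\gamma\,dt\right|\,\right\rangle\longrightarrow0 .
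\end{equation}}
\end{theorem}

\noindent{\it Proof}\qquad
1) \emph{The lower bound.} It suffices to consider a sequence (or
subsequence) of trees of mean depth at most $k$ with
$\cF(T)-P=O(k^{-4})$. By Lemma \ref{stability},
\begin{equation}\label{apriori}
\langle\|D\|_*\rangle=O(k^{-2}).
\end{equation}
Fix $t_0\in(q_-,q_+)$ and $\eta>0$. Divide each of $[q_-,t_0)$ and
$[t_0,q_+)$ into $\lfloor\eta k\rfloor$ equal parts. The \emph{cells}
of a leaf $I$ are the nonempty intersections of these parts with the
intervals $[T(J+1),T(J))$, $J\ge I$. Every cell has length $O(1/k)$.
On a cell $m_I$ is constant, so $D''=\alpha'$ there.

On the cell $[\tau,\tau+\ell)$ put
$$
\zeta^I(t)=\beta^2\alpha'(\tau)\,c(\tau)\,\frac{b(t)}{c(t)},
$$
and put $\zeta^I=0$ outside $[q_-,q_+)$. The cells inside $[0,T(J))$
are the same for all $I\le J$, so this family is adapted. We apply
Lemma \ref{lower} with $\bar\zeta=O(k^{-2})$. By (\ref{apriori}) its
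error term is $O(k^{-6})$.

We show next that the term with $\cR$ is negligible. For each $k$ take
the leaf which maximizes $\|\cR\zeta^I\|_2$. The corresponding
functions $k^2c\,\zeta^I$ are uniformly bounded and have zero mean on
every cell. Hence they tend weakly to zero in $L^2$, and so do the
$k^2\zeta^I$. For fixed $t$ the functional $\zeta\mapsto\cR\zeta(t)$ has
norm at most $A$. So $k^2\cR\zeta^I\to0$ pointwise and boundedly, and
therefore in $L^2$. With (\ref{apriori}) this gives
$\langle\int D\,\cR\zeta\,dt\rangle=o(k^{-4})$.

By (\ref{b}) and the uniform continuity of $\alpha'$ and $c$, on each
cell
$$
\beta^4\int c\zeta D=\frac{\beta^6\ell^5}{720}\left(\gamma(\tau)^5+o(1)\right),
\qquad
\frac{\beta^2}2\int c\zeta^2=\frac{\beta^6\ell^5}{1440}\left(\gamma(\tau)^5+o(1)\right),
$$
uniformly over cells and leaves. Also
$\ell^5\gamma(\tau)^5=(\int_{\rm cell}\gamma)^5+o(\ell^5)$, and
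$\sum\ell^5=O(k^{-4})$ on each branch. We arrive at
\begin{equation}\label{cells}
\cF(T)-P\ge\frac{\beta^6}{1440}
\left\langle\sum_{\rm cells}\Bigl(\int_{\rm cell}\gamma\,dt\Bigr)^5\right\rangle
-o(k^{-4}).
\end{equation}

Let $p=G^{-1}\int_{q_-}^{t_0}\gamma\,dt\in(0,1)$. Let $kN_1$ and $kN_2$
be the numbers of vertices $J>I$ with $T(J)\le t_0$ and with
$T(J)>t_0$. Then $\langle N_1+N_2\rangle\le1$. There are at most
$k(N_1+\eta)$ cells to the left of $t_0$, and at most $k(N_2+\eta)$ to
the right. By (\ref{cells}) and the convexity of the fifth power,
$$
\frac{k^4(\cF(T)-P)}\kappa\ge
\left\langle\frac{p^5}{(N_1+\eta)^4}+\frac{(1-p)^5}{(N_2+\eta)^4}\right\rangle-o(1).
$$
The function $\chi_p(s)=p^5s^{-4}+4s-5p$ is convex and nonnegative for
$s>0$, and it vanishes only at $s=p$. Express the two fractions through
$\chi_p$ and $\chi_{1-p}$, and drop the latter. This gives
\begin{equation}\label{chi}
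\frac{k^4(\cF(T)-P)}\kappa\ge1-8\eta+\langle\chi_p(N_1+\eta)\rangle-o(1).
\end{equation}
Since $\eta$ is arbitrary, $\liminf k^4(\cF_k-P)\ge\kappa$.

\medskip

2) \emph{The distribution of levels.} If the left side of (\ref{chi})
tends to $1$, then $\limsup\langle\chi_p(N_1+\eta)\rangle\le8\eta$. By
convexity, for each $r>0$ there is a constant $A_r$ with
$|s-p|\le r+A_r\chi_p(s)$ for all $s>0$. Hence
$$
\limsup\,\langle|N_1-p|\rangle\le\eta+r+8A_r\eta .
$$
Letting $\eta\to0$ and then $r\to0$ gives (\ref{levels}).

\medskip

3) \emph{The upper bound.} Let $\omega$ be a positive continuous
probability density on $[q_-,q_+]$, and put
$\theta_0=\alpha'/(12\omega^2)$. Given $0<\eta<1$, choose a smooth
function $\theta$ with compact support in
$\{t\in(q_-,q_+):\alpha'(t)>0\}$, such that
$0\le\theta\le\max\theta_0$ and $\|\theta-\theta_0\|_2\le\eta$. For
large $k$, the function $\alpha_k=\alpha-k^{-2}\theta'$ is a
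distribution function. The purpose of this shift is to cancel the local
mean of $D$.

Choose $q_-=t_1<\dots<t_k=q_+$ with
$\int_{t_i}^{t_{i+1}}\omega=1/(k-1)$. Let $m$ be $0$ below $q_-$ and $1$
from $q_+$ on. On $[t_i,t_{i+1})$ let $m$ be the mean of $\alpha_k$ over
this interval. The corresponding measure has at most $k$ atoms. We have
$\Lambda(m)=0$, and $D=0$ outside $(q_-,q_+)$.

The function $D-k^{-2}\theta=\int_t^1(m-\alpha_k)$ vanishes at every
$t_i$, and between these points its second derivative is
$\alpha'+O(k^{-2})$. So on $[t_i,t_{i+1})$ it equals
$\alpha'(t)(b(t)-\ell^2/12)+o(k^{-2})$, where
$\ell=t_{i+1}-t_i=(1+o(1))/(k\omega(t))$. Thus, uniformly on
$[q_-,q_+)$,
$$
D=\alpha'b+k^{-2}(\theta-\theta_0)+o(k^{-2}).
$$
Let $A_\omega$ denote constants independent of $k$ and $\eta$. By
(\ref{b}), for large $k$,
$$
\|D\|_\infty\le A_\omega k^{-2},\qquad
\|e\|_\infty\le(\eta+o(1))k^{-2},
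$$
$$
k^4\int_0^1cD^2dt\le\frac1{720}\int_{q_-}^{q_+}\frac{\gamma^5}{\omega^4}\,dt
+A_\omega\eta+o(1).
$$
Apply Lemma \ref{upper}, and let $k\to\infty$ and then $\eta\to0$:
$$
\limsup_{k\to\infty}k^4(P_k-P)\le
\frac{\beta^6}{1440}\int_{q_-}^{q_+}\frac{\gamma^5}{\omega^4}\,dt .
$$
For $\omega$ proportional to $\gamma+r$, $r>0$, the integral is at most
$G(G+r)^4$. Letting $r\to0$ gives $\limsup k^4(P_k-P)\le\kappa$. The
theorem is proved.

\bigskip

\noindent{\bf Remark}\qquad
There are chains with $k$ nonminimal vertices and mesh at most $2/k$.
So the exponent $4$ in (\ref{energy}) is optimal. The fourth power in
Lemma \ref{stability} is also optimal: since $\alpha'$ is bounded and
not zero, a function with $k$ values is at $L^1$ distance at least
$1/(Ak)$ from $q$.

\bigskip

\noindent{\bf Remark}\qquad
As a check of the constant, take $h=0$ and insert the standard leading
terms near the critical point: $q_+\approx1-1/\beta$,
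$\alpha'\approx2$, $c\approx1$. Then
$\kappa\approx(1-1/\beta)^5/360$. This is the coefficient of $k^{-4}$
obtained by perturbation theory in \cite{JK}; see
\cite[formula (7)]{ABMM}.

\section{Appendix: the Parisi measure}

Here we state the results which are used above without proof. For the
distribution function $m$ of a probability measure on $[0,1]$, let
$u^m$ solve the Parisi equation
\begin{equation}\label{PDE}
u_t+\frac{\beta^2}2\left(u_{yy}+m(t)u_y^2\right)=0
\end{equation}
with $u^m(1,\cdot)=\phi$. The Parisi functional is
$$
\cP(m)=u^m(0,h)-\frac{\beta^2}2\int_0^1t\,m(t)\,dt .
$$

\medskip

1) \emph{The Parisi formula} \cite{Gue,Tal,AC}. Let $g_{ij}$ be
independent standard Gaussian variables, and
$$
Z_N=\sum_{\sigma\in\{\pm1\}^N}\exp\Bigl[\frac\beta{\sqrt N}
\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Bigr].
$$
Then $N^{-1}\E\log Z_N\to P=\min_m\cP(m)$, and the minimizer $\alpha$
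is unique. By the \emph{spin glass phase} we mean the set of
$(\beta,h)$ for which the measure $d\alpha$ is not a single atom. For
$h=0$ this is the range $\beta>1$.

\medskip

2) \emph{Regularity} \cite{AC,ACprop,JT}. All derivatives of
$u=u^\alpha$ in $y$ of positive order are bounded and continuous on
$[0,1]\times\mathbb R$, and $|u_y|\le1$, $0<u_{yy}\le1$. In the
notation of Sections 4 and 5, $P=H(\alpha,M)$ and
\begin{equation}\label{ito}
dM=\beta C\,dW,\qquad dC=-\beta^2\alpha C^2dt+\beta R\,dW .
\end{equation}
In particular $\Gamma'=\beta^2\E C^2$, and the functions $\E C_t^2$ and
$c(t)$ are continuous and positive on $[0,1]$.

\medskip

3) \emph{Optimality conditions} \cite{ACprop,Chen,JT2}. For every
distribution function $m$,
\begin{equation}\label{first}
\int_0^1(m-\alpha)(\Gamma-t)\,dt\ge0,\qquad\hbox{and}\qquad
\Gamma(t)=t\ \hbox{ on the support of }d\alpha .
\end{equation}

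\medskip

4) \emph{Full replica symmetry breaking} (the preprints
\cite[Theorem 1.1]{Lop0} for $h=0$ and \cite[Theorem 1.1]{Loph} for
$h>0$). In the spin glass phase the support of $d\alpha$ is an interval
$[q_-,q_+]$ with $0\le q_-<q_+<1$. On $(q_-,q_+)$ the measure has a
density $\alpha'$, which extends smoothly to the closed interval.

\medskip

We use only the continuity of this extension, and we do not need it to
be strictly positive. Since the support is an interval, the Parisi
function
$$
q(x)=\min\{t\in[q_-,q_+]:\ \alpha(t)\ge x\},\qquad0\le x\le1,
$$
is continuous and nondecreasing.

\end{document}
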